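\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\abphom}{\operatorname{B}_{\mathrm{hom}}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\Zero}{\operatorname{Z}}
\newcommand{\Sing}{\operatorname{Sing}}

\title{Elementary lower bounds for degree-restricted strength\\ and slice rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
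Gesmundo, Ghosal, Ikenmeyer and Lysikov (FSTTCS 2022) used Chow groups to prove lower bounds on the degree-restricted strength and the homogeneous algebraic branching program size of an explicit family of polynomials. We give a short proof of these bounds from a dimension count and B\'ezout's theorem for finitely many points. The proof yields a divisibility condition, which determines the branching program size exactly in squarefree degree.

We also replace their case analysis for the slice rank of Shioda's polynomials by linear algebra. The new argument works for every even number of variables from four on, and proves their conjecture in all degrees at least five.
\end{abstract}

\section{Introduction}

Homogeneous algebraic branching programs (ABPs) compute a polynomial as an entry of a product of matrices of linear forms. In the noncommutative setting, Nisan~\cite{Nisan} expressed their minimal size through matrix ranks. In the commutative setting, lower bounds are much harder to obtain. Kumar~\cite{Kumar} proved that the power sum of degree $d$ in $N$ variables requires size $(d-1)\lceil N/2\rceil$. His starting point is that each layer of a program computing $F$ gives an identity
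\begin{equation}\label{eq:decomp}
F=\sum_{j=1}^r G_jH_j
\end{equation}
with one summand per vertex. The least length of such an identity with factors of lower degree is the \emph{strength} of $F$, in the terminology of Ananyan and Hochster~\cite{AH}. Kumar's bound comes from the singular locus of $F$.

Gesmundo, Ghosal, Ikenmeyer and Lysikov~\cite{GGIL} went beyond the singular locus bound by taking into account that in layer $k$ all the $G_j$ have degree $k$. Their main lower bound \cite[Cor.~17]{GGIL} concerns the polynomials
\[
P_{n,d}=x_0^d+\sum_{i=1}^n x_{2i-1}x_{2i}^{d-1}.
\]
It says that such a decomposition of $P_{n,d}$ has either $r\ge n+1$ or $k^r\ge d$, and derives bounds on ABP size from this. Their proof controls the degrees of all subvarieties of codimension $n$ in $\bbP^{2n}$ on which $P_{n,d}$ vanishes. It is an induction on $n$ that uses the Chow groups of cones and of affine space, and the excision sequence.

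In this paper we prove these bounds without Chow groups and without induction; we neither need nor reprove the intermediate statement about all subvarieties. We restrict~\eqref{eq:decomp} to a copy of $\bbP^r$ on which $P_{n,d}$ equals $x_0^d$, and adjust the $G_j$ so that they have finitely many common zeros there. Each zero then has multiplicity divisible by $d$. By B\'ezout's theorem, $d$ divides $k^r$ whenever $r\le n$ (Theorem~\ref{thm:main}). The bounds of~\cite{GGIL} follow, as does the exact ABP size $(n+1)(d-1)$ for squarefree $d$ (Corollary~\ref{cor:P}).

The closest later work we know is that of Chen and Zhao~\cite{CZ}. They determine the strength of the determinant of prime size by considering the product of the degrees of the $G_j$ modulo $\deg F$, through a top Chern class. Combining their method with the Chow group computation of~\cite{GGIL} would also give our divisibility statement for $P_{n,d}$. Our contribution is a proof that uses neither. Our adjustment of the $G_j$ by a skew-symmetric matrix is a familiar device from the theory of unimodular rows; see for example~\cite{vdK} for that theory.

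In Section~\ref{sec:shioda} we turn to the second result of~\cite{GGIL}, on the polynomials
\[
S_{n,d}=\sum_{i=0}^{n-1}x_ix_{i+1}^{d-1}+x_nx_0^{d-1}+x_{n+1}^d,
\]
whose algebraic cycles were studied by Shioda~\cite{Shioda81,Shioda83}. Theorem~20 of~\cite{GGIL} states that $S_{4,d}$ has slice rank $4$ for $d\ge5$. It is proved by a case analysis on a pentagon of lines, together with an induction for an auxiliary family of polynomials. We keep one coefficient computation from that proof and replace everything else by a single lemma of linear algebra. This gives slice rank $\frac n2+2$ for all even $n\ge2$ and all $d\ge5$ (Theorem~\ref{thm:shioda}), which is Conjecture~22 of~\cite{GGIL} in these degrees.

\section{Preliminaries}

The ground field is $\bbC$. A \emph{form} is a homogeneous polynomial, and the zero polynomial counts as a form of every degree.

\subsection{Projective geometry}

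We write $\Zero(f_1,\dots,f_m)$ for the set of common zeros of forms $f_1,\dots,f_m$ in projective space, and $\Sing(F)$ for the set of common zeros of the partial derivatives of $F$. We use two standard facts about dimension, for which see \cite[Lecture~11]{Harris}.
\begin{itemize}
\item Any $n$ or fewer forms of positive degree have a common zero in $\bbP^n$.
\item Let $\Gamma\to Y$ be a morphism of varieties, with $Y$ irreducible. If all fibres have dimension at most $e$, then $\dim\Gamma\le\dim Y+e$. If $\dim\Gamma\le\dim Y$, then some fibre is finite or empty.
\end{itemize}

Let $\calO_p$ be the local ring of $\bbP^r$ at a point $p$. We view forms as elements of $\calO_p$ by dehomogenizing. The \emph{multiplicity} of an isolated point $p$ of $\Zero(f_1,\dots,f_r)$ is
\[
\mu_p(f_1,\dots,f_r)=\dim_\bbC\calO_p/\langle f_1,\dots,f_r\rangle .
\]

\begin{theorem}[B\'ezout, see {\cite[\S8.2 and \S8.4]{Fulton}}]\label{thm:bezout}
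If $r$ forms of positive degrees $k_1,\dots,k_r$ have finitely many common zeros in $\bbP^r$, then the multiplicities of these zeros add up to $k_1\cdots k_r$.
\end{theorem}

We also use the standard rule
\begin{equation}\label{eq:power}
\mu_p(z^d,f_2,\dots,f_r)=d\cdot\mu_p(z,f_2,\dots,f_r).
\end{equation}
To see it, note that $f_2,\dots,f_r,z$ is a system of parameters of a regular local ring, hence a regular sequence \cite[Thms.~17.4 and 17.8]{Matsumura}. So $z$ is a nonzerodivisor of $R=\calO_p/\langle f_2,\dots,f_r\rangle$, and each of the quotients $z^iR/z^{i+1}R$ is isomorphic to $R/zR$.

\subsection{Algebraic branching programs}

\begin{definition}
A \emph{homogeneous ABP} is a directed graph with vertex layers $V_0=\{s\}$, $V_1,\dots,V_{d-1}$, $V_d=\{t\}$, in which every edge goes from a layer to the next one and carries a linear form. For vertices $v,w$, let $[v,w]$ be the sum, over the paths from $v$ to $w$, of the product of the forms along the path. The program \emph{computes} $[s,t]$, and its \emph{size} is $|V_1|+\dots+|V_{d-1}|$. The least size of a program computing $F$ is denoted by $\abphom(F)$.
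\end{definition}

\subsection{Strength and slice rank}

\begin{definition}
Let $F$ be a nonzero form of degree $d\ge2$. A \emph{strength decomposition} of $F$ is an identity~\eqref{eq:decomp} in which $G_j$ and $H_j$ are forms of degrees $k_j$ and $d-k_j$, with $1\le k_j<d$. The least possible $r$ is the \emph{strength} $\str(F)$. The least $r$ with all $k_j$ equal to $k$ is the \emph{$k$-restricted strength} $\str_k(F)$. The \emph{slice rank} is $\sr(F)=\str_1(F)$.
\end{definition}

Exchanging the factors shows that $\str_k(F)=\str_{d-k}(F)$. A form lies in the ideal of some linear forms exactly when it vanishes on their common kernel. So $\sr(F)$ is the least codimension of a vector subspace on which $F$ vanishes. Finally, the product rule applied to~\eqref{eq:decomp} gives
\begin{equation}\label{eq:sing}
\Zero(G_1,\dots,G_r,H_1,\dots,H_r)\subseteq\Sing(F).
\end{equation}

\section{Lower bounds on restricted strength and ABP size}

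\subsection{From strength to ABP size}

The following observations are the basis of~\cite{Kumar} and~\cite{GGIL}. We include their short proofs.

\begin{proposition}\label{prop:basic}
Let $F$ be a nonzero form of degree $d\ge2$.
\begin{enumerate}
\item[(a)] $\abphom(F)\ge\sum_{k=1}^{d-1}\str_k(F)$.
\item[(b)] If some projective linear subspace of dimension $n$ is disjoint from $\Sing(F)$, then $\str(F)\ge\lceil\frac{n+1}2\rceil$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (a), the identity $F=\sum_{v\in V_k}[s,v][v,t]$ shows that $|V_k|\ge\str_k(F)$. For (b), the $2r$ forms in~\eqref{eq:sing} have no common zero on the subspace, so $2r>n$.
\end{proof}

\subsection{A divisibility condition for short decompositions}

\begin{theorem}\label{thm:main}
Let $F$ be a form of degree $d\ge2$, and let $\Lambda$ be a projective linear subspace of dimension $n$ disjoint from $\Sing(F)$. Suppose that $F|_\Lambda=z^d$ for a nonzero linear form $z$ on $\Lambda$. If $F=\sum_{j=1}^rG_jH_j$ is a strength decomposition with $r\le n$ and $\deg G_j=k_j$, then $d$ divides $k_1\cdots k_r$.
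\end{theorem}
\begin{proof}
Exchanging $G_j$ and $H_j$ only changes the sign of $k_1\cdots k_r$ modulo $d$, so we may assume that all $k_j\ge d/2$. Choose a linear subspace $\bbP^r\subseteq\Lambda$ on which $z$ is not identically zero. Let $g=(g_1,\dots,g_r)$ and $h=(h_1,\dots,h_r)$ be the restrictions of the $G_j$ and the $H_j$ to it. Using~\eqref{eq:sing}, we have on $\bbP^r$
\begin{equation}\label{eq:star}
\sum_{j=1}^r g_jh_j=z^d
\qquad\text{and}\qquad
\Zero(g,h)=\varnothing .
\end{equation}

We first arrange that $\Zero(g)$ is finite. Let $\calA$ be the vector space of skew-symmetric $r\times r$ matrices $A$ whose entry $A_{ij}$ is a form of degree $k_i+k_j-d\ge0$. Replacing $g$ by $g+Ah$ preserves the degrees. It also preserves~\eqref{eq:star}, since $h^TAh=0$. Consider
\[
\Gamma=\{(p,A)\in\bbP^r\times\calA : (g+Ah)(p)=0\}.
\]
If $(p,A)\in\Gamma$, then $z(p)=0$ and $h(p)\ne0$ by~\eqref{eq:star}. Fix such a point $p$, say with $h_1(p)\ne0$. The equations $(g+Ah)_i(p)=0$ for $i=2,\dots,r$ are $r-1$ independent affine-linear conditions on $A$, because $A_{i1}(p)$ occurs in the $i$-th and in none of the others. Since $p$ ranges within the hyperplane $\Zero(z)$, of dimension $r-1$, we get $\dim\Gamma\le\dim\calA$. Hence $\Zero(g+Ah)$ is finite for some $A$, and we replace $g$ by this $g+Ah$.

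Now let $p\in\Zero(g)$. Some $h_j$, say $h_1$, is a unit in $\calO_p$. By~\eqref{eq:star},
\[
\langle g_1,g_2,\dots,g_r\rangle=\langle z^d,g_2,\dots,g_r\rangle\quad\text{in }\calO_p ,
\]
so $\mu_p(g_1,\dots,g_r)$ is divisible by $d$ by~\eqref{eq:power}. By Theorem~\ref{thm:bezout}, these multiplicities add up to $k_1\cdots k_r$.
\end{proof}

\subsection{The polynomials $P_{n,d}$}

Corollary~17 of~\cite{GGIL} is contained in parts (a)--(d) below, apart from boundary cases discussed in Remark~\ref{rem:range}.

\begin{corollary}\label{cor:P}
Let $n\ge1$ and $d\ge2$. Put $P=P_{n,d}$, $u=\lceil\frac{n+1}2\rceil$ and $v=\lfloor\frac{n+1}2\rfloor$.
\begin{enumerate}
\item[(a)] If $1\le k<d$ and $d\nmid k^n$, then $\str_k(P)=n+1$. In particular, $\sr(P)=n+1$.
\item[(b)] If $2\le k<d$, then $\str_k(P)\ge\min\{n+1,\lceil\log_kd\rceil\}$.
\item[(c)] $\abphom(P)\ge(d-1)u+\lceil d/2\rceil v$. In particular, $\abphom(P)\ge(d-1)u+2v$ for $d\ge3$.
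\item[(d)] If $n\ge2$ and $d\ge3$, then with $a=\lfloor d^{1/(n+1)}\rfloor$ and $b=\lfloor d^{2/(n+1)}\rfloor$,
\[
\abphom(P)\ge(d-1)u+2av+\sum_{k=a+1}^{b}\bigl(\lceil\log_kd\rceil-u\bigr).
\]
\item[(e)] If $d$ is squarefree or $n=1$, then $\abphom(P)=(n+1)(d-1)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Since $P$ is a sum of $n+1$ monomials, $\str_k(P)\le n+1$ and $\abphom(P)\le(n+1)(d-1)$. Let $\Lambda=\Zero(x_1,x_3,\dots,x_{2n-1})$, a subspace of dimension $n$. Then $P|_\Lambda=x_0^d$, and the partial derivatives $dx_0^{d-1},x_2^{d-1},\dots,x_{2n}^{d-1}$ have no common zero on $\Lambda$. By Theorem~\ref{thm:main}, the number $r=\str_k(P)$ satisfies
\[
r=n+1\qquad\text{or}\qquad d\mid k^r .
\]
This proves (a) and (b).

For the rest we add up the numbers $\str_k(P)$, using Proposition~\ref{prop:basic}(a). Each of them is at least $u$ by Proposition~\ref{prop:basic}(b), and equals $u+v$ when (a) applies. Under the hypothesis of (e), part (a) applies to every $k$. In general, take a prime divisor $q$ of $d$. Then (a) applies to the $d-d/q\ge d/2$ values of $k$ not divisible by $q$, which gives (c).

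For (d), suppose first that $d\ge4$. Then $a+b<d$: this is clear for $d=4$, and $d^{1/3}+d^{2/3}<d$ for $d\ge5$. So the ranges $1\le k\le a$, $a<k\le b$ and $d-a\le k<d$ are disjoint. In the first range $k^n<d$, so $\str_k(P)=u+v$. The same value holds in the third range by symmetry. In the second range $\log_kd<n+1$, so $\str_k(P)\ge\lceil\log_kd\rceil$ by (b). Summing gives (d). If $d=3$, then $a=1$, and the sum in (d) is empty for $n\ge3$ and zero for $n=2$. In this case (d) is the same as (c).
\end{proof}

\begin{remark}\label{rem:range}
The two ABP bounds of \cite[Cor.~17]{GGIL} are the second bound in (c) and the bound in (d). They are printed there for $n\ge1$ and $d\ge2$, but our restrictions on the parameters are necessary. For $d=2$ both expressions equal $u+2v>n+1$. For $n=1$ the expression in (d) equals $2(d-1)+\lfloor\sqrt d\rfloor$. These values exceed the upper bound $(n+1)(d-1)$, because some layers are counted twice. In the excluded cases, (e) gives the exact value.
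\end{remark}

\subsection{Slice rank of the Shioda polynomials}\label{sec:shioda}

Throughout this section $n\ge2$ is even and $d\ge3$. We rename the last variable of $S=S_{n,d}$ as $z$ and read the indices of $x_0,\dots,x_n$ modulo $n+1$. Then
\[
S=z^d+\sum_{i=0}^nx_ix_{i+1}^{d-1},
\qquad
\frac{\partial S}{\partial x_i}=x_{i+1}^{d-1}+(d-1)x_{i-1}x_i^{d-2},
\]
and $S$ is invariant under cyclic shifts of the indices. For a vector $p$ we write $p_i=x_i(p)$.

\begin{lemma}\label{lem:coords}
Suppose that $S$ vanishes on a vector subspace $Q\subseteq\bbC^{n+2}$ of dimension $\frac n2+1$. Then, for every $i$, the forms $x_i,x_{i+2},\dots,x_{i+n}$ are a system of coordinates on $Q$.
\end{lemma}
\begin{proof}
Let $R$ be the space of linear relations among $x_0,x_2,\dots,x_n$ on $Q$, and let $K\subseteq Q$ be the common kernel of these forms. The number of forms equals $\dim Q$, so $\dim R=\dim K$.

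Let $p\in K$. Of any two cyclically consecutive coordinates of $p$, at least one is zero. Hence $z(p)^d=S(p)=0$, and the differential of $S$ at $p$ is
\[
\ell_p=p_1^{d-1}x_0+p_3^{d-1}x_2+\dots+p_{n-1}^{d-1}x_{n-2}.
\]
Since $S$ vanishes on $Q$, so does $\ell_p$; that is, $\ell_p\in R$. If $p$ runs through a basis of $K$ in echelon form, the forms $\ell_p$ are in echelon form too, so they are a basis of $R$. Therefore no relation among $x_0,x_2,\dots,x_n$ involves $x_n$.

By cyclic symmetry, for every $j$, no relation on $Q$ among $x_{j-n},\dots,x_{j-2},x_j$ involves $x_j$. A nonzero relation among $x_i,x_{i+2},\dots,x_{i+n}$ would contradict this, with $x_j$ the last variable of the list that it involves.
\end{proof}

The coefficient comparison in the next proof is taken from the first claim in the proof of \cite[Thm.~20]{GGIL}. Lemma~\ref{lem:coords} excludes in advance the degenerate cases that have to be analyzed there.

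\begin{theorem}\label{thm:shioda}
If $n\ge2$ is even and $d\ge5$, then $\sr(S_{n,d})=\frac n2+2$.
\end{theorem}
\begin{proof}
The upper bound holds because $S$ vanishes when $x_1=x_3=\dots=x_{n-1}=x_n=z=0$.

If $\sr(S)\le\frac n2+1$, then $S$ vanishes on a vector subspace $Q$ of dimension $\frac n2+1$. By Lemma~\ref{lem:coords} with $i=1$ and $i=0$, there are $p,q\in Q$ with
\[
p_0=1,\quad p_1=p_3=\dots=p_{n-1}=0,
\qquad\qquad
q_0=1,\quad q_2=q_4=\dots=q_n=0 .
\]
The lemma with $i=n$ says that $x_n,x_1,x_3,\dots,x_{n-1}$ are coordinates on $Q$, so $p_n\ne0$.

Evaluate $S$ at $p+tq$. The monomials $x_ix_{i+1}^{d-1}$ with $i$ odd become scalar multiples of $t$. Those with $i<n$ even become divisible by $t^{d-1}$, hence by $t^4$. So for some $\gamma\in\bbC$,
\[
0=S(p+tq)\equiv\bigl(z(p)+tz(q)\bigr)^d+p_n(1+t)^{d-1}+\gamma t \pmod{t^4}.
\]
The constant term gives $z(p)^d=-p_n\ne0$. With $\lambda=z(q)/z(p)$, the coefficients of $t^2$ and $t^3$ give $\binom d2\lambda^2=\binom{d-1}2$ and $\binom d3\lambda^3=\binom{d-1}3$, that is,
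\[
\lambda^2=\frac{d-2}d,\qquad\lambda^3=\frac{d-3}d .
\]
Computing $\lambda^6$ in two ways yields $(d-2)^3=d(d-3)^2$. This simplifies to $3d=8$, a contradiction.
\end{proof}

\begin{corollary}
If $n\ge2$ is even and $d\ge5$, then $\abphom(S_{n,d})\ge\frac{n+2}2(d-1)+2$.
\end{corollary}
\begin{proof}
We check that $\Sing(S)=\varnothing$. Suppose that all partial derivatives vanish at a vector. Then $z=0$ there, and the monomials $m_i=x_ix_{i+1}^{d-1}$ satisfy $m_i+(d-1)m_{i-1}=x_i\,\partial S/\partial x_i=0$. Going around the cycle gives $m_i=(1-d)^{n+1}m_i$, so all $m_i$ vanish. Then $x_{i-1}x_i=0$, and $\partial S/\partial x_i=0$ forces $x_{i+1}=0$ for every $i$. So the vector is zero.

By Proposition~\ref{prop:basic}(b), $\str_k(S)\ge\frac n2+1$ for all $k$. By Theorem~\ref{thm:shioda}, $\str_k(S)=\frac n2+2$ for $k=1$ and $k=d-1$. Proposition~\ref{prop:basic}(a) now gives the bound.
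\end{proof}

Some condition on the degree is needed in Theorem~\ref{thm:shioda}. The surface $\Zero(S_{2,3})$ is a smooth cubic, so it contains a line and $\sr(S_{2,3})=2$. We do not treat the other cases with $d\in\{3,4\}$.

\begin{thebibliography}{99}

\bibitem{AH}
T.~Ananyan and M.~Hochster.
Small subalgebras of polynomial rings and Stillman's conjecture.
\emph{J. Amer. Math. Soc.}, 33(1):291--309, 2020.

\bibitem{CZ}
Q.~Chen and Y.~Zhao.
Lower bounds on the strength of the determinant.
arXiv:2607.21015, 2026.

\bibitem{Fulton}
W.~Fulton.
\emph{Intersection Theory}. Second edition, Springer, 1998.

\bibitem{GGIL}
F.~Gesmundo, P.~Ghosal, C.~Ikenmeyer and V.~Lysikov.
Degree-restricted strength decompositions and algebraic branching programs.
In \emph{FSTTCS 2022}, LIPIcs 250, 20:1--20:15, 2022.
Statement numbers refer to arXiv:2205.02149.

\bibitem{Harris}
J.~Harris.
\emph{Algebraic Geometry: A First Course}. Springer, 1992.

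\bibitem{vdK}
W.~van der Kallen.
A group structure on certain orbit sets of unimodular rows.
\emph{J. Algebra}, 82:363--397, 1983.

\bibitem{Kumar}
M.~Kumar.
A quadratic lower bound for homogeneous algebraic branching programs.
\emph{Comput. Complexity}, 28(3):409--435, 2019.

\bibitem{Matsumura}
H.~Matsumura.
\emph{Commutative Ring Theory}. Cambridge University Press, 1986.

\bibitem{Nisan}
N.~Nisan.
Lower bounds for non-commutative computation.
In \emph{STOC 1991}, 410--418, 1991.

\bibitem{Shioda81}
T.~Shioda.
On the Picard number of a complex projective variety.
\emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 14(3):303--321, 1981.

\bibitem{Shioda83}
T.~Shioda.
Algebraic cycles on a certain hypersurface.
In \emph{Algebraic Geometry (Tokyo/Kyoto, 1982)}, Lecture Notes in Math. 1016, 271--294. Springer, 1983.

\end{thebibliography}

\end{document}
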